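\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{$SO(2,d)$-invariant quantum fields in conformally flat spaces with handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct conformal quantum field theories, free or interacting, in $d>2$ dimensional conformally flat spaces (CFS) that no Weyl rescaling maps into Minkowski space or the Einstein cylinder. These are the Schottky spaces, whose Cauchy surface is a sphere with $k$ handles. They include de Sitter space times a circle and, for $d=3$, spaces over every closed oriented surface of positive genus. The only input is the net of local algebras in the vacuum representation. Assuming the split property, Haag duality and the time-slice axiom, we obtain a causal theory on the whole space, which is locally the minkowskian one and carries a unitary representation of the conformal symmetries. For round handles the split property alone gives the theory near the Cauchy surface. The split property cannot be dropped.
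\end{abstract}

\maketitle

\section{Introduction}

A conformally flat space (CFS) has the local causal structure of Minkowski space, so one expects a conformal field theory to make sense in it. Faci \cite{Faci} carried this out for free fields in a space with metric $\bar g_{\mu\nu}=K^2\eta_{\mu\nu}$. The modes, the Hilbert space and the Wightman function are built in Minkowski space and then transported by the Weyl factor, using a Cauchy surface shared by the two spaces. The method needs a linear field equation and a single conformal chart around that surface.

Each restriction has been lifted separately. An arbitrary conformal theory extends from Minkowski space to the Einstein cylinder \cite{LM,BGL}, hence to its causally convex subsets. The free conformal scalar field can be quantized in any globally hyperbolic space by solving its field equation there \cite{Pinamonti}. In Euclidean signature, Moriwaki \cite{Moriwaki} extends local conformal data to conformally flat manifolds by a categorical colimit, and partition functions on connected sums are studied in \cite{BLOS}. Whether flat-space data reconstruct a theory on higher topologies is not known in general for $d>2$ \cite{Krishnan}. We know of no earlier construction of the Hilbert space and causal observables of a general conformal theory in a CFS that does not embed in the cylinder.

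The present paper gives such a construction for the CFSs obtained by attaching any number $k$ of handles to the Cauchy sphere of the cylinder. No field equation or mode expansion is used. There are three steps: i) sew the vacuum representation to itself near one Cauchy surface, ii) continue the result to all times, iii) implement the symmetries. The key point is that the split property places the $2k$ ends of the handles in separate tensor factors, which can then be multiplied together in pairs.

Several ideas are borrowed. The sewing is a higher-dimensional version of the fusion of conformal nets over intervals of the circle \cite{Wassermann,BDH}. The unitary that separates the tensor factors, and its use for implementing symmetries, come from \cite{DL,BDL}. Asking for agreement with the reference theory on small regions follows Kay \cite{Kay}. The counterexample in Sec.~\ref{sec:split} uses the Reeh--Schlieder property in the spirit of \cite{FV}.

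Throughout, $d>2$ and Cauchy surfaces are smooth and spacelike. For a set $N$, $J(N)$ is the union of its causal future and past, and $D(N)$ is its domain of dependence. We write $N_1\perp N_2$ if no causal curve joins the two sets. A prime on an algebra denotes its commutant, and tensor products of algebras are von Neumann tensor products.

\section{The theory in Minkowski space}

\subsection{The causal geometry}

We view Minkowski space inside the Einstein cylinder $E=\mathbb{R}\times S^{d-1}$. Let $G$ be the group of conformal transformations of $E$ that preserve orientation and time orientation. It is connected, with Lie algebra $so(2,d)$.

A \emph{diamond} is a set $C=D(R)$, where $R$ is the interior of a smooth closed ball in a Cauchy surface of $E$. Its \emph{rim} is $\partial R$. Its causal complement $C'=E\setminus J(\overline C)$ is the diamond over the complementary ball. The \emph{double cones} are the $G$-images of the diamond over a hemisphere of $\{0\}\times S^{d-1}$. They include the usual minkowskian ones and are stable under complementation. We write $C_1\Subset C_2$ for $\overline{C_1}\subset C_2$, which is equivalent to $\overline{C_1}\perp\overline{C_2'}$.

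Two elementary facts will be used.
\begin{itemize}
\item The set $E\setminus J(\partial R)$ has exactly two components, $C$ and $C'$. This holds because $J(x)$ meets a Cauchy surface in a connected set.
\item Every neighborhood of $\overline C$ contains a diamond $C_1\Supset C$, obtained by enlarging the ball. If $C$ is a double cone, $C_1$ can be taken to be one.
\end{itemize}

\subsection{The quantum theory}

A \emph{conformal net} assigns to each double cone $O$ a von Neumann algebra $\A(O)$ on a separable Hilbert space $\Hh\neq\mathbb{C}$. The assignment preserves inclusions, and the algebras of $O_1\perp O_2$ commute. There is a continuous positive-energy unitary representation $U$ of $G$, with a unique and cyclic vacuum $|0\rangle$, such that
\begin{equation}
\alpha_g(\A(O))=\A(gO),\qquad \alpha_g=\Ad U(g).
\end{equation}
This describes the observables of a conformal theory with any spin content and any interaction. For an open set $N$, $\A(N)$ is generated by the double cones in $N$.

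It is known \cite{BGL,Longo} that each $\A(O)$ is a type III factor, that $|0\rangle$ is cyclic for it (the Reeh--Schlieder property), and that $\A(O)'=\A(O')$. By continuity of $U$, $\A(O)$ is generated by the double cones $O_1\Subset O$. We consider three further standard properties.
\begin{itemize}
\item[(S)] \emph{Split property.} For diamonds $C_1\Subset C_2$, a type I factor lies between $\A(C_1)$ and $\A(C_2)$.
\item[(D)] \emph{Haag duality.} $\A(C)'=\A(C')$ for every diamond $C$.
\item[(T)] \emph{Time-slice axiom.} Let $R$ be an acausal spacelike hypersurface and $O$ a double cone with $\overline O\subset D(R)$. Then any family of double cones covering $J(\overline O)\cap R$ generates an algebra containing $\A(O)$.
\end{itemize}
The split property expresses a bound on the number of local degrees of freedom \cite{BDF}. For the free scalar field in $d=4$, (S) and (D) are proved in \cite{Verch}, and (T) follows from the field equation.

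\begin{lemma}\label{split}
Assume (S), and let $C_1,\dots,C_n$ be diamonds with mutually $\perp$ closures. There is a unitary $w:\Hh\to\Hh^{\otimes n}$ such that
\begin{equation}
w\,a_1\cdots a_n\,w^*=a_1\otimes\cdots\otimes a_n,\quad a_j\in\A(C_j).
\end{equation}
If the $C_j$ are double cones, (S) is needed only for double cones.
\end{lemma}
\pf Enlarge the $C_j$ slightly. By (S) the algebras $\A(C_j)$ lie in commuting type I factors, so they generate an algebra isomorphic to their tensor product. The commutants on $\Hh$ and on $\Hh^{\otimes n}$ both contain a type III factor, so they are properly infinite. On separable Hilbert spaces such an isomorphism is implemented by a unitary \cite[Sec.~V.3]{Takesaki}. \eop

We shall also use the commutation theorem $(\N_1\otimes\N_2)'=\N_1'\otimes\N_2'$ \cite[Sec.~IV.5]{Takesaki}.

\section{Going to a Schottky space}

\subsection{The classical geometry}

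Below, $i$ runs over $1,\dots,k$ with $k\geq1$, the indices $j,l$ run over $\pm1,\dots,\pm k$, and $g_{-i}=g_i^{-1}$. A \emph{Schottky space} is a quotient $p:\Omega\to M=\Omega/\Gamma$, with any metric in the induced conformal class, subject to the following conditions.
\begin{itemize}
\item $\Omega\subset E$ is open, connected and causally convex. The group $\Gamma\subset G$ is freely generated by $g_1,\dots,g_k$ and acts freely and properly discontinuously on $\Omega$.
\item $M$ has a Cauchy surface $\Sigma$ whose preimage $\tilde\Sigma$ is tiled by the translates of a compact piece $P$. This piece projects diffeomorphically onto $S^{d-1}$ minus the interiors of $2k$ disjoint smooth closed balls.
\item The boundary spheres of $P$ satisfy $S_j=g_jS_{-j}=P\cap g_jP$, and no other translate meets $P$.
\end{itemize}
Thus $\Sigma$ is a sphere with $k$ handles. There is no conformal immersion of $M$ into $E$. Indeed, by Liouville's theorem it would lift to a conformal transformation $f$ of $E$ with $fg_1=f$. So the transport of \cite{Faci} is not available.

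For examples, take a Schottky group $\Gamma\subset SO_0(1,d)$ of M\"obius transformations of $\{0\}\times S^{d-1}$, with domain of discontinuity $\Omega_0$, and put $\Omega=D(\Omega_0)$. The action on $\Omega$ is proper, because $J(N)\cap\Omega_0$ is compact for compact $N\subset\Omega$. A single dilation gives $dS_{d-1}\times S^1$. For $d=3$, Koebe's retrosection theorem \cite{Koebe} says that every closed Riemann surface of positive genus has the form $\Omega_0/\Gamma$. Hence every closed oriented surface of positive genus, with any Riemannian metric, is the Cauchy surface of a Schottky space. These examples are time symmetric, but the definition does not require this; see \cite{Smai} for general quotients of this kind.

We need two theorems of Bernal and S\'anchez \cite{BS} on globally hyperbolic spaces. Every Cauchy surface is a level of a Cauchy temporal function. Every compact acausal spacelike hypersurface with boundary extends to a Cauchy surface.

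The first gives $M=\mathbb{R}\times\Sigma$, with slices $\Sigma_t$ and $\Sigma_0=\Sigma$. Let $P_t\subset\tilde\Sigma_t$ and $S_j(t)$ be the corresponding copies of $P$ and $S_j$. Since $\Omega$ is causally convex, $\tilde\Sigma_t$ is acausal in $E$, and
\begin{equation}\label{perp}
p(N_1)\perp p(N_2)\ \Longrightarrow\ N_1\perp\gamma N_2\ \text{ in }E
\end{equation}
for all $N_1,N_2\subset\Omega$ and $\gamma\in\Gamma$.

By the second theorem, $P_t$ extends to a Cauchy surface of $E$, which is a graph over $S^{d-1}$. The projections of the $P_t$ are isotopic, so the rest of this surface consists of $2k$ balls. Let $B_j(t)$ be the diamond over the ball with rim $S_j(t)$. Then $E\setminus J(P_t)=\bigcup_jB_j(t)$, and, omitting $t$,
\begin{equation}\label{pair}
g_jB_{-j}'=B_j .
\end{equation}
To see this, note that $g_j$ maps one rim to the other, so the left side is $B_j$ or $B_j'$. It contains $g_j(P\setminus\partial P)$. This set is connected, is $\perp P$ and accumulates on $S_j$, so it lies in $B_j$.

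\subsection{The quantum theory}

A \emph{representation} of $\A$ over an open set $W\subset M$ consists of a Hilbert space $\bar\Hh\neq0$, a $\Gamma$-invariant open cover of $p^{-1}W$, and a family of maps $\pi_O$. Here $O$ runs over the \emph{small} double cones, those with closure in a member of the cover. Each $\pi_O$ is a unital normal representation of $\A(O)$ on $\bar\Hh$, and
\begin{align}
\pi_{O_2}|_{\A(O_1)}&=\pi_{O_1}\quad\text{if }O_1\subset O_2,\label{R1}\\
\pi_{\gamma O}\circ\alpha_\gamma&=\pi_O\quad\ \text{for }\gamma\in\Gamma.\label{R2}
\end{align}
The representation is \emph{causal} if the ranges of $\pi_{O_1}$ and $\pi_{O_2}$ commute whenever $p(O_1)\perp p(O_2)$ in $M$. For an open set $V\subset W$, let $\R(V)$ be generated by the ranges of the $\pi_O$ with $p(\overline O)\subset V$. Two representations \emph{agree near} a set if each point above it has a neighborhood in which all double cones are small for both and have the same $\pi_O$.

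These conditions say that the theory is locally the minkowskian one. By Liouville's theorem, every connected conformal chart of $M$ preserving both orientations has the form $p\circ g$ with $g\in G$. By (\ref{R2}) it determines $\pi_{gO}\circ\alpha_g$ unambiguously, so changes of chart act through $SO(2,d)$. Moreover $\A(O)$ is a type III factor, so for separable $\bar\Hh$ we have $\pi_O=\Ad u_O$ with $u_O:\Hh\to\bar\Hh$ unitary. In the state $u_O|0\rangle$, all correlations inside $p(O)$ are the transported vacuum correlations. This is the relation of \cite{Faci}, now holding region by region.

Let $Z$ be the identity component of the group of $h\in G$ that preserve $\Omega$ and commute with $\Gamma$. Again by Liouville's theorem, it induces the connected conformal group of $M$.

\medskip\noindent\textbf{Theorem.} \emph{Let $\A$ be a conformal net and $M$ a Schottky space with $k$ handles.}

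\emph{(a) If $\A$ satisfies (S), (D) and (T), it has a representation over all of $M$, on $\bar\Hh=\Hh^{\otimes k}$, with the following properties.}
\begin{itemize}
\item \emph{It is causal.}
\item \emph{$\R(V)=\R(M)$ for every neighborhood $V$ of a slice $\Sigma_t$.}
\item \emph{There is a continuous unitary representation $\bar U$ of the universal cover of $Z$ such that, whenever $O$ and $hO$ are small,}
\begin{equation}\label{cov}
\Ad\bar U(h)\circ\pi_O=\pi_{hO}\circ\alpha_h .
\end{equation}
\end{itemize}

\emph{(b) Suppose that the $S_j$ are rims of double cones. If $\A$ satisfies (S) for double cones, it has a causal representation on $\Hh^{\otimes k}$ over a slab $|t|<\epsilon$. No other hypothesis is needed.}

\emph{(c) The net formed by countably many copies of $\A$ satisfies (D) and (T) if $\A$ does. It has no representation over any neighborhood of $\Sigma$.}
\medskip

The rest of this section contains the proof.

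\subsection{Sewing near a Cauchy surface}

Assume (S) and (D). We label the factors of $\Hh^{\otimes2k}$ by $j$ and those of $\Hh^{\otimes k}$ by $i$. We write $a^{[j]}$ and $a^{(i)}$ for an operator $a$ acting on one factor.

A \emph{sewing datum} at time $t$ is a triple $(C,\hat C,w)$, made of diamonds $C_j\subset\hat C_j$ and a unitary $w:\Hh\to\Hh^{\otimes2k}$, such that:
\begin{itemize}
\item[i)] the closures of the $\hat C_j$ are mutually $\perp$, and $S_j(t)\subset C_j$;
\item[ii)] $P_t$ is covered by the open sets
\begin{equation}
X=\bigcap_jC_j',\qquad Y_j=\hat C_j\cap g_j\hat C_{-j};
\end{equation}
\item[iii)] $waw^*=a^{[j]}$ for $a\in\A(\hat C_j)$.
\end{itemize}
The region $X$ lies outside the handles, and $Y_j=g_jY_{-j}$ is a collar of a neck. By compactness, a datum at time $t$ is also a datum at all nearby times.

Data exist, with $\hat C_j$ in any given neighborhood of $\overline{B_j}$. First choose $\hat C_j\Supset B_j$ close to $B_j$, so that $Y_j$ is a neighborhood of $S_j$. As $C_j$ shrinks to $B_j$, the compact set $P_t\cap J(\overline{C_j})$ shrinks to $S_j$, which gives ii). Lemma~\ref{split} provides $w$.

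Condition i) implies $B_j\Subset C_j$. Indeed, $\overline{C_j'}$ is connected, is $\perp S_j$ and contains $S_{-j}\subset B_j'$, so it lies in $B_j'$. With (\ref{pair}) this gives
\[
\overline{C_i'}\subset B_i',\qquad g_i\overline{C_{-i}'}\subset B_i ,
\]
so these two compact sets are $\perp$. By Lemma~\ref{split}, the formula
\begin{equation}\label{m}
m\Big(\bigotimes_ja_j\Big)=\bigotimes_{i}a_i\,\alpha_{g_i}(a_{-i})
\end{equation}
therefore extends to a unital normal $*$-homomorphism
\[
m:\ \N_C=\bigotimes_j\A(C_j')\longrightarrow B(\Hh^{\otimes k}).
\]
The maps $m$ belonging to nested families $C$ extend one another.

An operator $a\in\A(X)$ commutes with every $\A(C_j)$. By iii), (D) and the commutation theorem, $waw^*\in\N_C$. We can thus define
\begin{equation}\label{pi}
\pi_O(a)=
\begin{cases}
m(waw^*)&\text{if }\overline O\subset X\cap\Omega,\\
a^{(i)}&\text{if }\overline O\subset Y_i\cap\Omega,
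\end{cases}
\end{equation}
and extend the definition to the translates by (\ref{R2}).

\begin{lemma}\label{sew}
These maps form a causal representation over a neighborhood of $\Sigma_t$.
\end{lemma}
\pf We first determine how the translates of $X$ and $Y_j$ overlap. By (\ref{pair}),
\[
g_jX\subset B_j,\qquad g_j\hat C_l\subset B_j\quad(l\neq-j).
\]
Let $\gamma=g_{j_1}\cdots g_{j_n}$ be a reduced word with $n\geq1$. By induction $\gamma X\subset B_{j_1}$, which misses $X$.

Next consider $\gamma Y_l$. If $l=-j_n$, we use $g_{j_n}Y_{-j_n}=Y_{j_n}$ to shorten the word. So either the set is one of the $Y_j$, and these are mutually disjoint, or we may assume $l\neq-j_n$. In that case $\gamma Y_l\subset g_{j_1}\hat C_r$ for some $r\neq-j_1$. This set lies in $B_{j_1}$, so it misses $X$ and every $Y_j$ with $j\neq j_1$. It also misses $Y_{j_1}\subset g_{j_1}\hat C_{-j_1}$.

Up to translation, the only double cones with two prescriptions are therefore those in $X\cap Y_{\pm i}$. For $O\subset X\cap Y_i$ we have
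\[
m(waw^*)=m(a^{[i]})=a^{(i)}.
\]
For $O\subset X\cap Y_{-i}$ we have
\[
m(waw^*)=m(a^{[-i]})=\alpha_{g_i}(a)^{(i)}=\pi_{g_iO}(\alpha_{g_i}(a)).
\]
So $\pi$ is well defined and satisfies (\ref{R1}) and (\ref{R2}). Its domain contains $\Sigma_t$ by ii).

Now let $p(O_1)\perp p(O_2)$. By (\ref{R2}) we may take each double cone in $X$ or in some $Y_i$, and by (\ref{perp}) we have $O_1\perp O_2$. If both lie in $X$, the two maps are restrictions of one homomorphism, so their ranges commute. If both lie in collars, commutativity is immediate from (\ref{pi}).

There remains the case $O_1\subset Y_i$, $O_2\subset X$. By (\ref{perp}), $O_2$ is $\perp$ to both $O_1\subset\hat C_i$ and $g_i^{-1}O_1\subset\hat C_{-i}$. For $b\in\A(O_2)$, the operator $wbw^*$ therefore commutes with $\A(O_1)^{[i]}$ and $\A(g_i^{-1}O_1)^{[-i]}$, as well as with every $\A(C_j)^{[j]}$. By the commutation theorem $wbw^*\in\bigotimes_j\mathcal{Q}_j$, where
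\begin{align*}
\mathcal{Q}_i&=\A(C_i')\cap\A(O_1)',\\
\mathcal{Q}_{-i}&=\A(C_{-i}')\cap\A(g_i^{-1}O_1)',
\end{align*}
and $\mathcal{Q}_j=\A(C_j')$ for the other indices. By (\ref{m}), $m$ sends the elementary tensors of this algebra into the commutant of $\A(O_1)^{(i)}$. Since $m$ is normal, $m(wbw^*)$ lies there too. \eop

This proves part (b). In that case all the diamonds can be chosen to be double cones, for which duality is automatic. Since $\Sigma$ is compact, any neighborhood of it contains a slab.

The construction does not depend on the choices made.

\begin{lemma}\label{indep}
The representations given by two data at time $t$ agree near $\Sigma_t$, after conjugating one of them by a unitary.
\end{lemma}
\pf Let the data be $(C^r,\hat C^r,w_r)$, $r=1,2$. Choose $(C,\hat C)$ satisfying i) and ii) with $\hat C_j\subset C^1_j\cap C^2_j$. Then $(C,\hat C^r,w_r)$ is a datum. By (\ref{pi}), its representation extends those of $(C^r,\hat C^r,w_r)$ and of $(C,\hat C,w_r)$. It thus suffices to compare $(C,\hat C,w_1)$ with $(C,\hat C,w_2)$.

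The unitary $v=w_2w_1^*$ commutes with every $\A(\hat C_j)^{[j]}$, so $v\in\N_{\hat C}\subset\N_C$. For $a\in\A(X)$,
\[
m(w_2aw_2^*)=m(v)\,m(w_1aw_1^*)\,m(v)^*.
\]
Also $Y_i$ is $\perp$ to $\hat C_i'$ and to $g_i\hat C_{-i}'$, so $m(\N_{\hat C})$ commutes with $\A(Y_i)^{(i)}$. Hence $m(v)$ is the required unitary. \eop

\subsection{Continuing in time}

Every time has a neighborhood on which a single datum is valid. So there are times $t_n<t_{n+1}$, $n\in\mathbb{Z}$, tending to $\pm\infty$, with one datum valid on each interval $[t_n,t_{n+1}]$. Let $\rho_n$ be the corresponding causal representation.

Using Lemma~\ref{indep} successively in both directions from $n=0$, we conjugate the $\rho_n$ so that $\rho_{n-1}$ and $\rho_n$ agree near $\Sigma_{t_n}$. We then use $\rho_n$ in the open slab $t_n<t<t_{n+1}$, and the common value in a thin neighborhood of $\Sigma_{t_n}$. The result is a representation $\pi$ over $M$ which agrees near each slice with a causal one.

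Causality between different slices is still to be shown, and here (T) enters. Given a von Neumann algebra $\N$ on $\bar\Hh$, call a point of $M$ \emph{good} for $\N$ if $\R(V)\subset\N$ for some neighborhood $V$ of it. The good points form an open set.

\begin{lemma}\label{prop}
Assume (T), and consider any representation over $M$.

1) If $O$ is small and all points of $p(\overline O)$ are good, then $\pi_O(\A(O))\subset\N$.

2) If all points of $J(x)\cap\Sigma_t$ are good, so is $x$.
\end{lemma}
\pf 1) Take a small $\hat O\Supset O$. Cover $\overline O$ by double cones in $\hat O$ whose algebras are mapped into $\N$. Apply (T) with a Cauchy surface containing the base of $O$. Together these double cones generate an algebra containing $\A(O)$. The claim follows since $\pi_{\hat O}$ is normal.

2) Suppose first that a lift $y$ of $x$ and the set $J(y)\cap\tilde\Sigma_t$ lie in one small double cone $\hat O$. Choose $O$ with $y\in O\Subset\hat O$, disjoint from its translates, such that $J(\overline O)\cap\tilde\Sigma_t$ lies in $\hat O$ and projects to good points. Applying (T) with $R=\tilde\Sigma_t$ as in 1), we get $\pi_O(\A(O))\subset\N$. So $x$ is good.

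In general, the slab between $\Sigma_t$ and $x$ is compact. Hence there is $\delta>0$ such that the previous situation holds for every point of the slab and every slice within time $\delta$ of it. Advancing from $\Sigma_t$ toward $x$ in steps of at most $\delta$, we find that each successive slice meets $J(x)$ only in good points. \eop

Taking $\N=\R(V)$, with $V$ a neighborhood of $\Sigma_t$, gives $\R(V)=\R(M)$.

For causality, let $x\perp y$ with $x\in\Sigma_t$. The compact set $L=J(y)\cap\Sigma_t$ does not contain $x$. Since $\pi$ agrees near $\Sigma_t$ with a causal representation, $x$ has a neighborhood $V$ such that all points of $L$ are good for $\R(V)'$. By Lemma~\ref{prop}, so is $y$. Thus any two $\perp$ points have neighborhoods with commuting algebras.

Now let $O_1,O_2$ be small, with $p(\overline{O_1})\perp p(\overline{O_2})$. By compactness, each $y\in p(\overline{O_2})$ has a neighborhood $V_y$ such that all of $p(\overline{O_1})$ is good for $\R(V_y)'$. By Lemma~\ref{prop}, $y$ is then good for $\pi_{O_1}(\A(O_1))'$. A second application shows that the ranges of $\pi_{O_1}$ and $\pi_{O_2}$ commute. The case $p(O_1)\perp p(O_2)$ follows by exhausting both double cones from inside.

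Lemma~\ref{prop} also gives a uniqueness statement. If two representations over $M$ on the same Hilbert space agree near $\Sigma_0$, they coincide on every double cone that is small for both. To see this, apply the lemma to their direct sum, with $\N$ the commutant of the operator exchanging the two summands.

\subsection{The unitary representation}

Choose diamonds $C^1_j\Subset C^2_j\subset C^3_j\Subset C^4_j$ and a unitary $w$ such that $(C^2,C^3,w)$ and $(C^1,C^4,w)$ are data at time $0$. By Lemma~\ref{indep} we may assume that $\pi$ agrees near $\Sigma_0$ with the representation of the second datum.

Let $h\in Z$ be so close to the identity that $C^1_j\subset hC^2_j$ and $C^3_j\subset hC^4_j$. With $U_n=U^{\otimes n}$, put
\begin{equation}
v(h)=wU(h)w^*\,U_{2k}(h)^* .
\end{equation}
By iii), $v(h)$ commutes with every $\A(C^3_j)^{[j]}$. So it lies in $\N_{C^3}\subset\N_{C^2}$, and we can define
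\begin{equation}
\bar U(h)=m(v(h))\,U_k(h).
\end{equation}
This unitary depends continuously on $h$, because $m$ is normal.

The map $\Ad U_{2k}(h)$ sends $\N_{C^2}$ into $\N_{C^1}$. Since $h$ commutes with the $g_i$, Eq.~(\ref{m}) gives
\begin{equation}\label{inter}
m\circ\Ad U_{2k}(h)=\Ad U_k(h)\circ m\quad\text{on }\N_{C^2}.
\end{equation}
Directly from the definition,
\[
v(h_1h_2)=v(h_1)\,\Ad U_{2k}(h_1)\big(v(h_2)\big).
\]
Together these give $\bar U(h_1h_2)=\bar U(h_1)\bar U(h_2)$ near the identity. So $\bar U$ extends to the universal cover of $Z$.

We check (\ref{cov}) first for the sewn representation. Let $X$ and $Y_i$ be the regions of $(C^2,C^3,w)$. If $\overline O\subset X$, we apply $m$ to
\[
w\alpha_h(a)w^*=\Ad\big(v(h)U_{2k}(h)\big)(waw^*)
\]
and use (\ref{inter}). If $h\overline O\subset Y_i$, both sides of (\ref{cov}) send $a$ to $\alpha_h(a)^{(i)}$, because $m(v(h))$ commutes with $\A(Y_i)^{(i)}$.

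For $h$ near the identity, the translates of $X$ and $h^{-1}Y_i$ cover $\tilde\Sigma_0$, and $\pi$ agrees with the sewn representation near $h\Sigma_0$. So the two sides of (\ref{cov}) are representations over $M$ that agree near $\Sigma_0$. By uniqueness they agree everywhere. Taking products, they agree near every point for all $h$ in the covering group, and uniqueness gives (\ref{cov}) as stated. This completes part (a).

\subsection{The split property cannot be dropped}\label{sec:split}

Let $\A^\infty$ be the tensor product of countably many copies of $\A$, taken with respect to the vacuum. It is a conformal net. It inherits (T), and it inherits (D) because the commutant of such a product is the product of the commutants.

Suppose that it has a representation $\pi$ over a neighborhood of $\Sigma$, and fix a unit vector $\xi\in\bar\Hh$. For $a\in\A(O)$, let $a_n$ be its copy in the $n$-th factor. The bounded sequence $a_n^*a_n$ converges weakly to the scalar $\langle0|a^*a|0\rangle$. By normality,
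\[
\lim_n\|\pi_O(a_n)\xi\|=\big\|a|0\rangle\big\| .
\]
Let $\mathcal{L}$ be the Banach space of bounded sequences in $\bar\Hh$ modulo null sequences. By the Reeh--Schlieder property, the rule
\[
T_O\,a|0\rangle=\big(\pi_O(a_n)\xi\big)_n
\]
defines a linear isometry $T_O:\Hh\to\mathcal{L}$.

If $O_1\subset O_2$, then $T_{O_1}$ and $T_{O_2}$ agree on a dense set, so they are equal. Since $\tilde\Sigma$ is connected, $T_O$ is one and the same isometry $T$ for all small $O$ meeting $\tilde\Sigma$. Equation~(\ref{R2}) now reads $TU(g_1)=T$, so $U(g_1)=1$ and $\A(g_1O)=\A(O)$. But $g_1O\perp O$ for a sufficiently small $O$ around a point of $\tilde\Sigma$. Then $\A(O)$ is abelian, which is impossible for a type III factor. This proves part (c).

\section{Concluding remarks}

We have placed every conformal theory satisfying (S), (D) and (T) in every Schottky space. Neither a free field nor a common Cauchy surface is required. Equation~(\ref{pi}) expresses the observables through minkowskian data, and the outcome near a slice is independent of the auxiliary choices. Part (c) shows that local Weyl equivalence does not by itself guarantee that a theory exists in a CFS. Some restriction on the number of degrees of freedom is necessary.

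In $dS_{d-1}\times S^1$ the hypotheses can be weakened. The necks on the slices of global de Sitter time $\tau$ are the round spheres $x^0=r\sinh\tau$, $|\vec x|=r\cosh\tau$, so the whole proof uses only double cones. There, (T) and the split property for double cones give all of part (a), including a unitary representation of the universal cover of $SO_0(1,d-1)\times\mathbb{R}$.

Note that the theorem does not cover all CFSs. Flat tori and closed hyperbolic FLRW slices cannot be obtained by cutting along spheres, and they remain open. The theorem concerns bosonic observables. It does not select a preferred state, and we do not claim that the representation is irreducible. Note also that it does not construct an interacting theory in Minkowski space: it applies to any such theory that satisfies the stated axioms.

\end{document}
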